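\documentclass[amsmath,amssymb,pra,notitlepage]{revtex4-1}

\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Easy Axes of the Casimir Magnetic Anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which magnetization direction is favored by the Casimir interaction between a ferromagnet and a non-magnetic mirror. This anisotropy is quadratic in the magneto-optical constant, but was previously calculated from reflection coefficients accurate only to first order. We give the complete second-order energy in closed form, with an error bound, and show that the omitted terms outweigh the retained ones and have the opposite sign. For a conducting ferromagnet with the usual gyrotropic dielectric tensor and any isotropic mirror, we prove to all orders and at any temperature that in-plane magnetization is favored at short distances and perpendicular magnetization at long distances. At zero temperature the anisotropy decays as $D^{-7/2}$ with the distance $D$, more slowly than every term of the earlier theory, and its amplitude follows from the dc resistivity tensor. If the mirror is uniaxial, with a birefringence of one sign and any strength, a weakly gyrotropic magnet prefers the in-plane direction perpendicular to the axis of larger permittivity at \emph{every} distance and temperature. The reversals predicted for quartz and barium titanate are therefore absent. An intrinsic quadratic magneto-optical term is included throughout.
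\end{abstract}

\maketitle

\section{Introduction}

The Casimir effect~\cite{Casimir,Lifshitz} makes the energy of two neutral bodies sensitive to everything that influences their reflection of light. One consequence is a torque between birefringent plates, which was calculated long ago~\cite{Barash,Munday} and has since been measured~\cite{Somers}. This torque can reverse with distance when the birefringence of a plate changes sign with frequency, as was shown for weak anisotropy in Ref.~\cite{Thiyam}. Its temperature dependence has been studied in Ref.~\cite{Spreng}.

Mirrors that break time-reversal symmetry offer further possibilities. The magnetic interaction between two ferromagnetic plates was treated in Refs.~\cite{Bruno,MB02}, and the general theory of nonreciprocal bodies in Refs.~\cite{Fuchs,Gelbwaser}. Torques controlled by a magnetic field have been predicted for doped semiconductors~\cite{Esquivel,Lindel} and, very recently, for altermagnets~\cite{Dai}. Metalidis and Bruno~\cite{MB10} pointed out that a single ferromagnet acquires a magnetic anisotropy when a non-magnetic mirror is brought close to it. Their numerical results for iron showed a change of the easy axis with distance, both out of the plane (opposite gold) and within the plane (opposite quartz, calcite or barium titanate). To our knowledge this is still the only calculation of the effect. It uses reflection coefficients of first order in the magneto-optical constant $Q$, whereas the energy is of order $Q^2$. Reflection coefficients also contain terms of order $Q^2$, known in magneto-optics as the quadratic Kerr effect~\cite{Postava,Hamrlova}, and these contribute already after a single round trip between the plates.

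In the present paper we obtain the complete anisotropy and determine its sign analytically. We will first prove that gyrotropy always lowers the Casimir energy, although the first-order coefficients predict an increase, and derive the full second-order formula. We then turn to an isotropic mirror and establish an out-of-plane reorientation without expanding in $Q$, together with a new long-distance law. Finally, we will show that the in-plane easy axis opposite a birefringent mirror does not depend on distance, as long as the birefringence keeps its sign.

\section{General Theory}

Let the ferromagnet $B$ fill $z>0$ and the non-magnetic mirror $A$ fill $z<-D$, and set $\hbar=c=1$. The Casimir free energy per unit area is~\cite{Lifshitz,MB02,Gelbwaser}
\begin{equation}\label{lif}
{\cal E}=\int d\mu\,\ln\left|\det\left(1-R_BR_Ae^{-2\kappa D}\right)\right|,\qquad
\int d\mu=k_BT{\sum_{n\ge0}}'\int\frac{d^2k}{(2\pi)^2}.
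\end{equation}
The reflection matrices are taken at the imaginary frequencies $i\omega$, $\omega=\omega_n=2\pi nk_BT$, and $\kappa^2=k^2+\omega^2$. The $n=0$ term has half weight and is understood as the limit $\omega\to0$. At $T=0$, $k_BT\sum'$ becomes $\int_0^\infty d\omega/2\pi$. We choose the $x$-axis along $\bm k$, so that $x$ and $y$ correspond to $p$ and $s$ polarization.

As in Ref.~\cite{MB10}, the plates are local media of unit permeability. The most general dielectric tensor of an isotropic material magnetized along the unit vector $\bm m$ is $\hat\epsilon=\epsilon\,e$, with
\begin{equation}\label{tensor}
e\bm E=\bm E+Q\,\bm m\times\bm E+\beta\,\bm m(\bm m\cdot\bm E).
\end{equation}
Here $\epsilon$, $Q$ and $\beta$ are real functions of $\omega$, and $Q$ and $\beta$ are bounded and continuous. Passivity gives $\epsilon>1$ and $\epsilon(1+\beta)\ge1$. The model of Ref.~\cite{MB10} is $\beta=0$. Since $\beta$ is quadratic in the magnetization, we count it as being of order $Q^2$ and put $\delta=Q^2+|\beta|$.

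It is convenient to work with surface admittances. Let $\bm E_t$ be the tangential field and $\bm h=i\bm kE_z-\partial_z\bm E_t$. Maxwell's equations read
\begin{equation}
\omega^2(\hat\epsilon\bm E)_z=i\bm k\cdot\bm h,\qquad
-\partial_z\bm h=(k^2-\bm k\bm k^T)\bm E_t+\omega^2(\hat\epsilon\bm E)_t .
\end{equation}
The decaying solutions in a homogeneous half-space satisfy $\bm h=Y\bm E_t$ with a constant $2\times2$ matrix $Y$. Elimination of $E_z$ gives the Riccati equation
\begin{equation}\label{ric0}
Y^2+\frac{(Y\bm k-i\omega^2\hat\epsilon_{tz})(\bm k^TY+i\omega^2\hat\epsilon_{zt})}{\omega^2\hat\epsilon_{zz}}
=k^2-\bm k\bm k^T+\omega^2\hat\epsilon_{tt},
\end{equation}
where the indices denote blocks of $\hat\epsilon$. For $Q=\beta=0$ one finds $Y_\epsilon=\diag(\epsilon\omega^2/q,\,q)$ with $q^2=k^2+\epsilon\omega^2$, and for vacuum $Y_v=\diag(\omega^2/\kappa,\,\kappa)$. Let $\bm E$ be the solution with tangential boundary value $\bm a$, and $\bm E'$ any decaying field with boundary value $\bm b$. Partial integration shows that
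\begin{equation}\label{form}
\bm b^\dagger Y\bm a=\int_0^\infty dz\left[(\nabla\times\bm E')^\dagger(\nabla\times\bm E)+\omega^2\bm E'^\dagger\hat\epsilon\bm E\right].
\end{equation}
Hence the Hermitian part of $Y$, denoted $\re Y$, is positive. For symmetric $\hat\epsilon$, the solution minimizes this integral with $\bm E'=\bm E$, so $Y$ increases with $\hat\epsilon$. In particular, the admittance of the mirror obeys $Y_A\ge Y_v$.

The reflection matrix for $\bm E_t$ is $R_B=(Y_v+Y)^{-1}(Y_v-Y)$, and similarly for $A$. With $R=R_Ae^{-2\kappa D}$, the mirror and the gap together have the admittance
\begin{equation}\label{YD}
Y_D=Y_v(1-R)(1+R)^{-1}
=Y_v\coth\kappa D-\frac{Y_v(Y_A+Y_v\coth\kappa D)^{-1}Y_v}{\sinh^2\kappa D},
\end{equation}
which lies between $Y_v$ and $Y_v\coth\kappa D$. Since $(Y_v+Y)(1-R_BR)=(Y+Y_D)(1+R)$, Eq.~(\ref{lif}) becomes
\begin{equation}\label{f}
{\cal E}={\cal E}_{\rm pc}+\int d\mu\,f,\qquad f=\ln\left|\frac{\det(Y+Y_D)}{\det(Y+Y_v)}\right| .
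\end{equation}
Here ${\cal E}_{\rm pc}$ is the energy obtained when $B$ is a perfect conductor, and does not depend on $\bm m$. We write $f_0$ for the value of $f$ at $Q=\beta=0$.

The sign of the gyrotropic contribution can now be found by a positivity argument, in the spirit of Ref.~\cite{Kenneth}. With $Y_\xi=Y_v+\xi(Y_D-Y_v)$,
\begin{equation}\label{interp}
f=\int_0^1d\xi\,\Tr\left[(Y_D-Y_v)\re(Y+Y_\xi)^{-1}\right].
\end{equation}
Give the fields in $z>0$ the scalar product formed by the integral~(\ref{form}) at $Q=\beta=0$ plus $\bm b^\dagger Y_\xi\bm a$, and let $\Gamma$ map a field to its tangential boundary value. The remaining terms of the integral define an anti-Hermitian operator $V_Q$ and a Hermitian operator $V_\beta$, with $\|V_Q\|\le|Q|$, $\|V_\beta\|\le|\beta|$ and $1+V_\beta>0$. Equation~(\ref{form}) then says that $(Y+Y_\xi)^{-1}=\Gamma(1+V_\beta+V_Q)^{-1}\Gamma^\dagger$, so that
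\begin{equation}\label{res}
\re(Y+Y_\xi)^{-1}=\Gamma(1+U)^{-1}\Gamma^\dagger,\qquad U=V_\beta+V_Q^\dagger(1+V_\beta)^{-1}V_Q .
\end{equation}
As $U\ge V_\beta$, we obtain to all orders
\begin{equation}\label{dia}
0\le f\le f|_{Q=0},\qquad\text{and}\qquad \frac{f_0}{1+Q^2}\le f\le f_0\quad\text{if }\beta=0 .
\end{equation}
Gyrotropy thus lowers the energy for every $\bm m$, $D$ and $T$.

Equation~(\ref{res}) also controls the expansion. Let $f_2$ be the part of $f$ linear in $Q^2$ and $\beta$. For $|\beta|\le1/10$, the operator $(1+U)^{-1}$ differs from $1-V_\beta-V_Q^\dagger V_Q$ by at most $\delta^2/0.9^3+Q^2|\beta|/0.9\le2\delta^2$ in norm. Therefore
\begin{equation}\label{err}
|f-f_0-f_2|\le2\delta^2f_0 .
\end{equation}

In order to calculate $f_2$, we define $t=k/q$, $\eta^2=1-t^2$, and
\begin{equation}\label{G}
Y=Y_\epsilon+\frac{\epsilon\omega^2}{q}\,y,\qquad
G=\frac{\epsilon\omega^2}{q}(Y_\epsilon+Y_D)^{-1}=\begin{pmatrix}g_p&g_x\\ g_x&g_s\end{pmatrix}.
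\end{equation}
The matrix $G$ is real and symmetric for the mirrors considered here. If $G_\infty$ is its value at $D=\infty$, then
\begin{equation}\label{F}
f=f_0+F(G)-F(G_\infty),\qquad F(G)=\ln|\det(1+Gy)| .
\end{equation}
From $0<G\le G_\infty$ and $\kappa\ge k$ it follows that
\begin{equation}\label{gb}
0<g_p<1,\qquad 0<g_s\le\frac{\eta^2q}{q+\kappa}\le\frac{\eta^2}{1+t},\qquad g_x^2\le g_pg_s .
\end{equation}
With $P=\hat{\bm x}\hat{\bm x}^T$, Eq.~(\ref{ric0}) takes the form
\begin{equation}\label{ric}
(1+y)^2-t^2(P+y)^2+\frac{[t(1+y)\hat{\bm x}-ie_{tz}][t\hat{\bm x}^T(1+y)+ie_{zt}]}{e_{zz}}=e_{tt}.
\end{equation}

The physical solution is bounded uniformly in $t$. To see this, let $\bm u_a$ and $\bm E_a$ be the solutions with boundary value $\bm a$ in the isotropic and the actual medium, and let $\sigma=|Q|+|\beta|$ and $e_-=\min(1,1+\beta)$. Using $\bm E_a-\bm u_a$ as the test field in Eq.~(\ref{form}) gives $\|\bm E_a-\bm u_a\|\le\sigma\|\bm u_a\|/e_-$ in the $L^2$ norm. Moreover $\|\bm u_a\|^2\le|\bm a|^2/q$, and $\bm b^\dagger(Y-Y_\epsilon)\bm a=\epsilon\omega^2\int dz\,\bm u_b^\dagger(e-1)\bm E_a$. Hence
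\begin{equation}\label{yb}
\|y\|\le\sigma+\sigma^2/e_- .
\end{equation}
At $Q=\beta=0$, the part of Eq.~(\ref{ric}) linear in $y$ is $2y$ for all $t$. For small $\delta$, the implicit function theorem thus makes $y$ analytic in $Q$, $\beta$, $\bm m$ and $t$, up to and including $t=1$.

Put $\bm n=(-m_y,m_x)^T$ and $w=m_z^2+t^2m_x^2$. For $\beta=0$, Eq.~(\ref{ric}) is
\begin{equation}
2y+\eta^2y^2+t^2yPy+iQt\left[(1+y)\hat{\bm x}\bm n^T+\bm n\hat{\bm x}^T(1+y)\right]
=Qm_z\begin{pmatrix}0&-1\\1&0\end{pmatrix}+Q^2\bm n\bm n^T .
\end{equation}
Iterating twice, and linearizing Eq.~(\ref{ric}) in $\beta$, we find the terms of order $Q$, $Q^2$ and $\beta$:
\begin{subequations}
\begin{align}
y_1&=\frac Q2\begin{pmatrix}2itm_y&-m_z-itm_x\\ m_z-itm_x&0\end{pmatrix},\\
y_2&=\frac{Q^2}8\left[4\eta^2\bm n\bm n^T+w\diag(\eta^2,1)\right],\\
y_\beta&=\frac\beta2(\bm m_t-itm_z\hat{\bm x})(\bm m_t-itm_z\hat{\bm x})^\dagger .
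\end{align}
\end{subequations}
Since $y_1$ is anti-Hermitian, the second-order part of $F$ is $F_2=\Tr G(y_2+y_\beta)+\frac12\Tr(Gy_1Gy_1^\dagger)$. The complete second-order energy is therefore given by $f_2=F_2(G)-F_2(G_\infty)$, with
\begin{equation}\label{F2}
F_2=\frac{Q^2}8\left[4\eta^2\bm n^TG\bm n+4t^2(\hat{\bm x}^TG\bm n)^2+w(\eta^2g_p+g_s+2\det G)\right]
+\frac\beta2\left[\bm m_t^TG\bm m_t+t^2m_z^2g_p\right].
\end{equation}

Let us compare this with Ref.~\cite{MB10}. With $\Delta G=G_\infty-G\ge0$, one has $f-f_0=\ln|\det[1-\Delta G\,y(1+G_\infty y)^{-1}]|$. Truncating $R_B$ at first order amounts to replacing $y(1+G_\infty y)^{-1}$ by $y_1$, which gives at order $Q^2$
\begin{equation}\label{kerr}
f_{\rm K}=\tfrac12\Tr(\Delta G\,y_1\Delta G\,y_1^\dagger)=\frac{Q^2}4\left[w\det\Delta G+2t^2(\hat{\bm x}^T\Delta G\,\bm n)^2\right]\ge0 .
\end{equation}
For an isotropic mirror, the terms in $m_z^2$, $m_x^2$ and $m_y^2$ are the polar, longitudinal and transverse contributions of that paper. In the same model $\beta=0$, the complete result is
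\begin{equation}
f_2=-\Tr(\Delta G\,y_2)-\Tr(Gy_1\Delta G\,y_1^\dagger)-f_{\rm K}\le-f_{\rm K}.
\end{equation}
The magnetic part of the energy has the opposite sign and is at least as large. Unlike $f_{\rm K}$, it contains a term linear in $\Delta G$, i.e., a single round trip. This agrees with the observation of Ref.~\cite{Gelbwaser} that only the symmetric part of a scattering operator survives one reflection from a reciprocal body, because that part itself changes at order $Q^2$.

\section{Out-of-Plane Magnetic Anisotropy}

We first take an isotropic mirror, with $\epsilon_A>1$ and $\epsilon_A-1=O(\omega^{-2})$ at high frequencies. If $r_p$ and $r_s$ are the moduli of its Fresnel coefficients, then $g_x=0$ and
\begin{equation}
g_p=\frac{\epsilon\kappa}{\epsilon\kappa+qC_p},\qquad g_s=\frac{\eta^2q}{q+\kappa C_s},\qquad
C_i=\frac{1+r_ie^{-2\kappa D}}{1-r_ie^{-2\kappa D}} .
\end{equation}
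Let $\theta$ be the angle between $\bm m$ and the normal. Averaging Eq.~(\ref{F2}) over the direction of $\bm k$ gives ${\cal E}=\text{const}+K\sin^2\theta$, where $K=\int d\mu\,[b(G)-b(G_\infty)]$ and
\begin{equation}\label{K}
b=\frac{Q^2}{16}\left[\eta^2(2+t^2)g_p+(2-3t^2)g_s+4t^2g_p^2-2(2-t^2)g_pg_s\right]+\frac\beta4\left[(1-2t^2)g_p+g_s\right].
\end{equation}
This holds at all distances and temperatures, with the error~(\ref{err}).

At short and long distances no expansion is needed. We consider a conducting ferromagnet, for which $\omega\hat\epsilon(i\omega)$ tends to the inverse of the dc resistivity tensor $\hat\rho$ as $\omega\to0$. To interchange limits and integrals, note that by Eqs.~(\ref{interp}) and~(\ref{dia}) $f$ is at most its value for an isotropic plate of permittivity $\epsilon e_-\ge1$. This value is in turn at most the one for vacuum, $-\ln\det(1+R)$. Alternatively it can be estimated by $\Tr[(Y_D-Y_v)Y_{\epsilon e_-}^{-1}]$. With $r=(\epsilon_A-1)/(\epsilon_A+1)\ge r_p,r_s$, these two estimates give
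\begin{equation}\label{dom}
f\le-2\ln(1-re^{-2\kappa D}),\qquad f\le\frac{2\kappa(\coth\kappa D-1)}{\omega\sqrt{\epsilon e_-}} .
\end{equation}

Let first $D\to0$ at fixed $\omega$ and $kD$. Then $t\to1$ and $g_s\to0$, while $y$ stays bounded, so only $y_{pp}$ matters. The $pp$ element of Eq.~(\ref{ric}) becomes $(1+y_{pp}-ie_{xz})(1+y_{pp}+ie_{zx})=e_{xx}e_{zz}$. The root with positive real part is
\begin{equation}
\epsilon(1+y_{pp})=a+i\epsilon Qm_y,\qquad a=\epsilon\sqrt{1+\beta(1-m_y^2)} .
\end{equation}
By dominated convergence, using the first bound~(\ref{dom}), the limit of $D^2({\cal E}-{\cal E}_{\rm pc})$ is obtained by integrating
\begin{equation}\label{short}
f=\int_1^{C}dv\left[a+v+\frac{\epsilon^2Q^2m_y^2}{a+v}\right]^{-1},\qquad C=\frac{1+re^{-2kD}}{1-re^{-2kD}} .
\end{equation}
Suppose that $\beta\le0$. Then $a$ does not decrease with $m_y^2$. The ratio $m_y^2/(a+v)$ increases, because $m_y^2\,\partial a/\partial(m_y^2)\le a/2$. Thus $f$ decreases with $m_y^2$, strictly so where $Q\ne0$. Since $m_y^2\propto\sin^2\theta$ for every direction of $\bm k$, the limiting energy decreases with $\sin^2\theta$. The limit $t\to1$ also describes the zero-frequency term at any distance. In a conductor $G$ and $G_\infty$ then both tend to $P$, so this term does not depend on $\bm m$.

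Next let $D\to\infty$ at $T=0$, with $\omega D$ and $kD$ fixed. Now $t\to0$, and Eq.~(\ref{ric}) reduces to $(1+y)^2=[(e^{-1})_{tt}]^{-1}$. Positivity of $\re Y$ selects the principal root, so that $Y\simeq\omega^{1/2}\rho_t^{-1/2}$, where $\rho_t$ is the tangential block of $\hat\rho$. This is of order $D^{-1/2}$, whereas $Y_D$ and $Y_v$ are of order $D^{-1}$. Hence $f\simeq\omega^{-1/2}\Tr[\rho_t^{1/2}(Y_D-Y_v)]$. Because $\omega\epsilon e_-$ is bounded away from zero, the second bound~(\ref{dom}) allows us to integrate this limit:
\begin{equation}\label{long}
{\cal E}-{\cal E}_{\rm pc}\simeq\frac{\cal A}{D^{7/2}}\Tr\rho_t^{1/2},\qquad
{\cal A}=\frac{D^{7/2}}{8\pi^2}\int_0^\infty\kappa\,d\kappa\int_0^\kappa\frac{d\omega}{\sqrt\omega}\Tr(Y_D-Y_v).
\end{equation}
The positive number ${\cal A}$ is evaluated with the static permittivity of the mirror. For a metallic mirror $Y_D=Y_v\coth\kappa D$, the $\omega$ integral gives $\frac{12}5\kappa^{3/2}(\coth\kappa D-1)$, and
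\begin{equation}
{\cal A}=\frac{9\,\zeta(7/2)}{64\sqrt2\,\pi^{3/2}}\approx0.0201 .
\end{equation}
For a scalar resistivity, Eq.~(\ref{long}) is the known correction due to the normal skin effect~\cite{Bezerra}.

The angular dependence follows from
\begin{subequations}\label{tr}
\begin{align}
(\Tr\rho_t^{1/2})^2&=\Tr\rho_t+2\sqrt{\det\rho_t},\\
\Tr\rho_t&=2\rho_\perp+(\rho_\parallel-\rho_\perp)\sin^2\theta,\\
\det\rho_t&=\rho_\perp\rho_\parallel\sin^2\theta+(\rho_\perp^2+\rho_H^2)\cos^2\theta .
\end{align}
\end{subequations}
Here $\rho_\parallel$ and $\rho_\perp$ are the resistivities along and across $\bm m$, and $\rho_H$ is the Hall resistivity. The first line is concave in $\sin^2\theta$, so the minimum lies at $\theta=0$ or $\pi/2$. It is at $\theta=0$ precisely when
\begin{equation}\label{crit}
\sqrt{\rho_\parallel}+\sqrt{\rho_\perp}>2\re\sqrt{\rho_\perp+i\rho_H}.
\end{equation}
In terms of $\rho_0=\lim_{\omega\to0}1/(\omega\epsilon)$ and the static values of $Q$ and $\beta$, we have $\rho_\parallel=\rho_0/(1+\beta)$, $\rho_\perp=\rho_0/(1+Q^2)$ and $\rho_\perp^2+\rho_H^2=\rho_\perp\rho_0$. For $\beta\le0$ and $Q\ne0$, the trace thus increases with $\sin^2\theta$ and the determinant does not decrease. The limiting energy now increases with $\sin^2\theta$.

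At $T>0$, the first bound~(\ref{dom}) shows that the terms $n\ge2$ are $O(e^{-2\omega_2D})$. The term $n=1$ is governed by $k\to0$, where $Y=\omega Z^{-1}$ with $Z=[(\hat\epsilon^{-1})_{tt}]^{1/2}$. Up to terms independent of $\bm m$,
\begin{equation}\label{thermal}
{\cal E}\simeq\frac{k_BT\omega_1e^{-2\omega_1D}}{2\pi D}\,\frac{\sqrt{\epsilon_A}-1}{\sqrt{\epsilon_A}+1}\,
\frac{\Tr Z+2\det Z}{1+\Tr Z+\det Z},
\end{equation}
with all material functions taken at $\omega_1$. Equations~(\ref{tr}) apply to $Z^2$ if $\rho_0$ is replaced by $1/\epsilon$. They show that $\det Z<1$, so the last fraction increases with both $\Tr Z$ and $\det Z$. For $\beta\le0$ and $Q\neq0$ it again increases with $\sin^2\theta$.

We have thus proved the following. \emph{Let a conducting ferromagnet have $\beta\le0$ at all frequencies and $Q\ne0$ at $\omega_1=2\pi k_BT$, where $T\ge0$. For every isotropic mirror, and to all orders in $Q$ and $\beta$, the difference ${\cal E}(\theta=\pi/2)-{\cal E}(\theta=0)$ is negative at short distances and positive at long distances.} At $T>0$ the proof also covers insulators with an isotropic static tensor.

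The truncated theory misses both limits. Its three contributions~(\ref{kerr}) are positive. The dominance of the polar term at long distances and of the transverse term at short distances, found in Ref.~\cite{MB10}, would therefore give the reverse order of easy axes. (The order stated in the discussion of the numerical results in that paper is the correct one, but it does not follow from these signs.) Furthermore, $\Delta g_p\le(C_p-1)q/(\epsilon\kappa)$ and $\Delta g_s\le(C_s-1)\kappa/q$ imply $f_{\rm K}\le Q^2(\coth\kappa D-1)^2/\epsilon$. As $1/\epsilon=O(\omega)$, the truncated energy is $O(D^{-4})$ at $T=0$, and is negligible compared with Eq.~(\ref{long}).

For weak magnetotransport effects and a metallic mirror, Eq.~(\ref{long}) reads in SI units
\begin{equation}\label{SI}
K\simeq0.0201\,\frac{\hbar c}{D^3}\sqrt{\frac{\rho_\perp}{Z_0D}}
\left[\frac{\rho_\parallel-\rho_\perp}{2\rho_\perp}-\frac{\rho_H^2}{4\rho_\perp^2}\right],
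\end{equation}
with $Z_0=377\ \Omega$. The anisotropic magnetoresistance, which is positive in most $3d$ ferromagnets~\cite{McGuire}, thus competes with the square of the Hall angle. For $\rho_\perp=20\ \mu\Omega\,$cm, a magnetoresistance of $2\%$, a negligible Hall angle and $D=1\ \mu$m, Eq.~(\ref{SI}) gives $K\approx1.5\times10^{-13}\ \text{J/m}^2$. This is only an estimate, since the limit requires $D$ to be large compared with $c$ times the electronic relaxation time and small compared with the thermal wavelength. The effect remains far below intrinsic surface anisotropies.

\section{In-Plane Anisotropy}

Let now the mirror be uniaxial, with ordinary and extraordinary permittivities $\epsilon_o$ and $\epsilon_e$, and $\Delta\epsilon=\epsilon_e-\epsilon_o$. Its optical axis $\bm o=(\cos\chi,\sin\chi)^T$ lies in the plane. The reflection coefficients of such a plate are complicated~\cite{Lekner}, but its admittance differs from the isotropic one by a matrix of rank one:
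\begin{equation}\label{rank}
Y_A=Y_{\epsilon_o}+\frac{\Delta\epsilon\,\omega^2}{q_o+q_e}\,\bm o\bm o^T,\qquad
q_o^2=k^2+\epsilon_o\omega^2,\qquad q_e^2=q_o^2+\Delta\epsilon\left(\omega^2+\frac{k^2u}{\epsilon_o}\right),
\end{equation}
where $u=\cos^2\chi$. Indeed, Eq.~(\ref{ric0}) reads here $q_oY_AY_{\epsilon_o}^{-1}Y_A=q_oY_{\epsilon_o}+\Delta\epsilon\,\omega^2\bm o\bm o^T$. It is solved by Eq.~(\ref{rank}), and the corresponding decay constants $q_o$ and $q_e$ are positive.

According to Eq.~(\ref{YD}), $G$ is the upper left block of $(\epsilon\omega^2/q)M^{-1}$, where $M$ is the positive matrix
\begin{equation}
M=\begin{pmatrix}Y_\epsilon+Y_v\coth\kappa D&-Y_v/\sinh\kappa D\\ -Y_v/\sinh\kappa D&Y_A+Y_v\coth\kappa D\end{pmatrix}.
\end{equation}
If $Y_A$ is replaced by $Y_{\epsilon_o}$, the polarizations $i=p,s$ decouple. Then $(\epsilon\omega^2/q)M^{-1}$ consists of two blocks $\left(\begin{smallmatrix}g_i^o&\tau_i\\ \tau_i&\gamma_i\end{smallmatrix}\right)$. Their entries are positive and independent of $\chi$, with $\tau_i^2<g_i^o\gamma_i$, and the $g_i^o$ obey Eq.~(\ref{gb}). Adding the rank-one term with the Sherman-Morrison formula gives
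\begin{subequations}
\begin{gather}
g_i=g_i^o-X_i,\qquad X_p=\frac{\tau_p^2u}{\nu},\qquad X_s=\frac{\tau_s^2(1-u)}{\nu},\qquad
g_x=-\frac{\tau_p\tau_s\sin2\chi}{2\nu},\\
\nu=\frac{\epsilon(q_o+q_e)}{q\,\Delta\epsilon}+\gamma_pu+\gamma_s(1-u).
\end{gather}
\end{subequations}
Note that $g_x^2=X_pX_s$. The ratio of $\nu$ to its first term is the ratio of the determinants of $M$ with and without birefringence, and is positive. Therefore $\nu$ has the sign of $\Delta\epsilon$, and $|\nu|$ is concave in $u$ because $q_e$ is. Denoting $d/du$ by a prime, we have
\begin{equation}\label{Xp}
X_p'=\tau_p^2\,\frac{\nu-u\nu'}{\nu^2},\qquad -X_s'=\tau_s^2\,\frac{\nu+(1-u)\nu'}{\nu^2}.
\end{equation}
The numerators are the values of a tangent to $\nu$ at $u=0$ and $u=1$. By concavity, $X_p'$ and $-X_s'$ both have the sign of $\Delta\epsilon$. For $\Delta\epsilon>0$ we also have $\nu-u\nu'\ge\nu(0)>\gamma_s$, and hence $u[\nu+(1-u)\nu']\le\nu$. It follows that
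\begin{equation}\label{key}
X_p|X_s'|\le\frac{\tau_p^2\tau_s^2}{\nu^2}\le\frac{\tau_s^2}{\gamma_s}X_p'\le g_s^oX_p'\qquad(\Delta\epsilon>0).
\end{equation}

We take $\bm m$ in the plane, at an angle $\Delta\phi$ from the optical axis and $\psi=\chi+\Delta\phi$ from $\bm k$. The part of Eq.~(\ref{F2}) that depends on $\psi$ is $\frac1{16}\Phi\cos2\psi-\frac12\Psi g_x\sin2\psi$, with
\begin{subequations}
\begin{align}
\Phi&=Q^2\left[(4-3t^2)g_s-\eta^2(4-t^2)g_p-4t^2g_p^2+2t^2(g_pg_s+X_pX_s)\right]+4\beta(g_p-g_s),\\
\Psi&=Q^2(\eta^2+t^2g_p)-\beta .
\end{align}
\end{subequations}
Let $\langle\cdots\rangle$ denote the average over $\chi$. The terms $f_0$ and $F(G_\infty)$ in Eq.~(\ref{F}) give no dependence on $\Delta\phi$. Partial integration yields $\langle\Phi\cos2\chi\rangle=\frac12\langle\Phi'\sin^22\chi\rangle$, so that to second order
\begin{equation}\label{L}
{\cal E}=\text{const}+L\cos^2\Delta\phi,\qquad L=\int d\mu\;l,\qquad
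l=\frac1{16}\left\langle\sin^22\chi\left(\Phi'+\frac{8\Psi\tau_p\tau_s}{\nu}\right)\right\rangle .
\end{equation}
Here $\Phi'=S_pX_p'-S_sX_s'$, with
\begin{subequations}
\begin{align}
S_p&=Q^2\left[\eta^2(4-t^2)+8t^2g_p+2t^2(X_s-g_s)\right]-4\beta,\\
S_s&=Q^2\left[4-3t^2+2t^2(g_p-X_p)\right]-4\beta .
\end{align}
\end{subequations}

Consider first $\beta\le0$, so that $\Psi\ge0$. If $\Delta\epsilon<0$, then $X_p\le0$ and $X_s-g_s\ge-2g_s$. If $\Delta\epsilon>0$, then $X_s\ge0$, and Eq.~(\ref{key}) lets us trade the negative term $-2t^2X_p$ in $S_s$ for a term $-2t^2g_s^o$ in $S_p$. In either case, Eq.~(\ref{gb}) bounds the sum of the negative terms in the bracket of $S_p$ by $4t^2\eta^2/(1+t)\le2\eta^2$. Therefore
\begin{equation}\label{low}
\operatorname{sgn}(\Delta\epsilon)\,\Phi'\ge\Psi|X_p'|+\delta|X_s'|,
\end{equation}
and $l$ has the sign of $\Delta\epsilon$ for all $k$, $\omega$ and $D$.

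Consider next $\beta\ge2Q^2$. We use $X_s-g_s\le\eta^2$, $g_p-X_p\le2$ and $g_p\le1$ to find
\begin{equation}\label{low2}
-S_p\ge4(\beta-2Q^2)+3Q^2\eta^2,\qquad -S_s\ge4(\beta-2Q^2)+3Q^2,\qquad -\Psi\ge\beta-Q^2 .
\end{equation}
Now $l$ has the sign of $-\Delta\epsilon$. Mode by mode, neither threshold can be improved. For $t\to1$ the bracket in Eq.~(\ref{L}) tends to $4(2Q^2g_p-\beta)X_p'$, and $g_p$ can take any value between $0$ and $1$ for suitable materials.

It remains to check that higher orders cannot change these signs. Equation~(\ref{err}) does not suffice, because $l$ may be much smaller than $\delta^2f_0$. For small $\delta$, the remainder $W=F-F_2$ is analytic in $Q$, $\beta$, $t$, $\psi$ and the entries of $G$ on a fixed compact set. It is even in $Q$, since for in-plane $\bm m$ complex conjugation of Eq.~(\ref{ric}) reverses $Q$. Hence $W$ and all its derivatives with respect to $t$, $\psi$ and $G$ are $O(\delta^2)$. Here and below, the implied constants are pure numbers.

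Two of these derivatives are even smaller. At $t=1$ and $\beta=0$, Eq.~(\ref{ric}) gives the purely imaginary values $y_{pp}=iQm_y$ and $y_{ps}=y_{sp}=-iQm_x/2$. Thus $\partial F/\partial g_p$ and $\partial F/\partial g_x$ vanish for every $Q$ at $t=1$, $\beta=0$, $G=0$. For $\beta\le0$, Eq.~(\ref{gb}) and $\max(\eta^2,g_p)\le\eta^2+t^2g_p$ then yield
\begin{equation}\label{small}
\left|\frac{\partial W}{\partial g_p}\right|+\left|\frac{\partial W}{\partial g_x}\right|
=O\!\left(\delta|\beta|+Q^4(\eta^2+g_p+g_s+|g_x|)\right)=O(\delta\Psi),
\end{equation}
and likewise for all $\psi$ derivatives.

The function $W$ has period $\pi$ in $\psi$ and is invariant under the reflection $(\psi,g_x)\to(-\psi,-g_x)$. We can therefore write
\begin{equation}
W=\sum_{j\ge0}\left(a_j\cos2j\psi+g_xb_j\sin2j\psi\right),
\end{equation}
where $a_j$ and $b_j$ are smooth functions of $g_p$, $g_s$ and $g_x^2=X_pX_s$. Apply the chain rule, together with Eq.~(\ref{small}), $|X_p|\le1$, $|X_s|\le\eta^2$ and $\delta\eta^2\le\Psi$. This gives
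\begin{equation}
|a_j'|\le N_j\,\delta\left(\Psi|X_p'|+\delta|X_s'|\right),\qquad |b_j|\le N_j\,\delta\,\Psi,
\end{equation}
with numbers $N_j$ that decrease faster than any power of $j$. The coefficient of $\cos2j\Delta\phi$ in $\langle W\rangle$ is, for $j\ge1$,
\begin{equation}
c_j=\left\langle\sin2\chi\,\sin2j\chi\left(\frac{a_j'}{2j}-\frac{\tau_p\tau_sb_j}{2\nu}\right)\right\rangle ,
\end{equation}
and the sine coefficients vanish by parity. Since $|\sin2j\chi|\le j|\sin2\chi|$, comparison with Eqs.~(\ref{L}) and~(\ref{low}) shows that $|c_j|\le8jN_j\delta|l|$. The same inequality for the sines bounds the derivative of $\cos2j\Delta\phi$ by $2j^2|\sin2\Delta\phi|$. Consequently $\partial\langle W\rangle/\partial\Delta\phi=O(\delta)\,l\sin2\Delta\phi$. For $\beta\ge3Q^2$, the right-hand sides in Eq.~(\ref{low2}) are at least $\delta/2$, and the plain $O(\delta^2)$ estimates lead to the same conclusion.

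We arrive at the following result. \emph{Let $\Delta\epsilon$ have one sign at all frequencies, and suppose that $\delta>0$ at some nonzero frequency that enters Eq.~(\ref{lif}). If $\beta\le0$ at all frequencies, then $L$ has the sign of $\Delta\epsilon$ at every distance and temperature, so the easy axis is perpendicular to the in-plane axis of larger permittivity. If $\beta\ge2Q^2$ at all frequencies, it is parallel to that axis. Moreover, there is a number $\delta_0>0$ such that for $\delta_{\max}=\sup_\omega\delta\le\delta_0$, and either $\beta\le0$ throughout or $\beta\ge3Q^2$ throughout, the exact energy obeys}
\begin{equation}\label{torque}
\frac{\partial{\cal E}}{\partial\Delta\phi}=-L\sin2\Delta\phi\,\left[1+O(\delta_{\max})\right]
\end{equation}
\emph{and is strictly monotonic for $0\le\Delta\phi\le\pi/2$. Neither $\delta_0$ nor the error constant depends on $D$, $T$, the permittivities or the strength of the birefringence.}

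In Ref.~\cite{MB10} one has $\beta=0$, and $\Delta\epsilon$ is positive at all frequencies for quartz and negative for barium titanate. In the complete second-order theory of that model, the magnetization thus prefers to be perpendicular to the optical axis of quartz and parallel to that of barium titanate, at all distances. The reversals reported for these two crystals come from the truncation of the reflection matrix. For calcite, $\Delta\epsilon$ changes sign with frequency, so a reversal remains possible through the mechanism discussed in Refs.~\cite{MB10,Thiyam}. Conversely, if a reversal were observed with a weakly gyrotropic magnet opposite quartz or barium titanate, it would show, within Eq.~(\ref{tensor}), that $\beta$ is positive in part of the spectrum.

\section{Conclusion}

We have derived the Casimir magnetic anisotropy completely to second order in the magnetization. The quadratic terms of the reflection matrix turn out to determine its sign and its range. For $\beta\le0$, a conducting ferromagnet facing an isotropic mirror must change its preferred direction from in-plane to perpendicular as the distance grows, for any strength of the gyrotropy. At zero temperature and long distances, the anisotropy follows the law~(\ref{long}), in which the magnet enters only through its dc resistivity tensor. Opposite a uniaxial mirror whose birefringence has a fixed sign, the in-plane easy axis of a weakly gyrotropic magnet never reverses.

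We have not shown that the out-of-plane reorientation occurs at only one distance, and we have not computed the value of $\delta_0$. Locating the reorientation for a given material requires its spectra, including the quadratic coefficient $\beta(i\omega)$, which can then be inserted into Eqs.~(\ref{K}) and~(\ref{L}).

\end{document}
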